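\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}

\title{Rigid cycles from $k$-differentials and the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mullane's theorem that irreducible strata of $k$-canonical divisors of signature $(d_1,d_2,d_3,k^{2g-3})$, and their images under forgetful morphisms, give rigid and extremal cycles in $\Mbar_{g,n}$. The proof takes place on one general curve and its Jacobian, and is the same for all $g\geq2$, all $k\geq1$ and all codimensions. It needs no description of the boundary of the strata, and it removes an extra hypothesis in genus two.
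\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cones of effective cycles on $\Mbar_{g,n}$ often have infinitely many extremal rays. Chen and Coskun proved this for divisors in genus one~\cite{CC14}, and Mullane for divisors and cycles of higher codimension in genus $g\geq 2$~\cite{Mul17,Mul20,Mul21}. Gluing constructions turn such examples into further extremal cycles supported in the boundary~\cite{CC15,Mul20,Choi}. This paper concerns Mullane's cycles that meet the interior.

Fix $g\geq2$, $k\geq1$ and a signature $\mu=(m_1,\dots,m_{2g})=(d_1,d_2,d_3,k^{2g-3})$, where $k^{2g-3}$ stands for $2g-3$ entries equal to $k$ and the integers $d_i$ satisfy
\begin{equation}\label{eq:d}
d_1+d_2+d_3=k,\qquad d_1d_2d_3\neq0,\qquad\text{at most one $d_i$ equals $k$.}
\end{equation}
The corresponding stratum of $k$-canonical divisors is
\[
\cP^k(\mu):=\Bigl\{[C,p_1,\dots,p_{2g}]\in\cM_{g,2g}\ \Big|\ \sum m_ip_i\sim kK_C\Bigr\}.
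\]
For $j=0,\dots,g-1$ let $\varphi_j:\Mbar_{g,2g}\to\Mbar_{g,2g-j}$ forget the last $j$ points, and put
\[
\cZ_j:=\varphi_j\bigl(\overline{\cP}^k(\mu)\bigr)\subset\Mbar_{g,2g-j},\qquad \cD:=\cZ_{g-1}\subset\Mbar_{g,g+1},
\]
with their reduced structures. We first reprove the result on divisors, which is~\cite[Theorem~1.1]{Mul21} for $k\geq2$ and the main result of~\cite{Mul17} for $k=1$.\footnote{Statements and numbering from~\cite{Mul21} refer to the arXiv version of May 2019.}

\begin{restatable}{thm}{divisorthm}\label{thm:divisor}
If $\cD$ is irreducible, then it is a rigid divisor and spans an extremal ray of the pseudo-effective cone of $\Mbar_{g,g+1}$.
\end{restatable}

The main theorem covers every codimension from $1$ to $g$.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $0\leq j\leq g-1$. Suppose that $\cZ_j$ is irreducible, as it is whenever $\cP^k(\mu)$ is irreducible. Then $\cZ_j$ has codimension $g-j$ and is the only effective $\RR$-cycle in its numerical class. In particular $[\varphi_{j*}\overline{\cP}^k(\mu)]$ is rigid and extremal in $\Eff^{g-j}(\Mbar_{g,2g-j})$.
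\end{restatable}

This is~\cite[Theorem~1.5]{Mul21}, without the assumption made there that some $d_i$ equals $k$ when $g=2$ and $j=0$. Irreducibility can be checked against the classification of components of strata, completed by Apisa and Aygun~\cite{AA}. We do not use that classification.

Two conditions in~\eqref{eq:d} are left implicit in~\cite[Theorem~1.5]{Mul21}, and neither can be dropped. The condition $d_i\neq0$ is stated in the base case~\cite[Theorem~1.1]{Mul21}. Without it even the codimension can be wrong, as for $k=1$ and $(d_1,d_2,d_3)=(1,0,0)$. The last condition excludes only the permutations of $(-k,k,k)$. That stratum is empty for $k=1$, and for $k\geq2$ it lies outside the original proof, which assumes $k\nmid d_i$ for some $i$~\cite[Proposition~4.5]{Mul21}. In \S\ref{sec:excluded} we show that both theorems fail for it when $g=k=2$.

The proofs in~\cite{Mul17,Mul20,Mul21} begin with a moving curve built from the larger stratum $\cP^k(\mu,1,-1)$, which misses $\cD$ by a dimension count on Hurwitz spaces. This curve is degenerated, and its limit is determined using the compactifications of strata in~\cite{BCGGM1,BCGGM2}. Higher codimension is then reached by an induction modelled on~\cite{CT}, with separate enumerative arguments in genus two and three.

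We work instead in the fibre of $\Mbar_{g,n}\to\Mbar_g$ over a general curve $C$, which carries an Abel--Jacobi map. Let $T$ be the image of the theta divisor under multiplication by $k$. The pullback of $T$ contains the fibres of both $\cD$ and the boundary divisor $\Delta_{0:\{1,2,3\}}$. A computation with one quadratic form shows that these two meet over every point of $T$, and this forces a negative intersection number. In higher codimension, any effective cycle in the class of $\cZ_j$ has a component that sees this negative number and has small Abel--Jacobi image. Riemann--Roch then identifies the component as $\cZ_j$. No residue conditions, induction or enumerative calculations are needed.

Several of the ideas come from earlier work. Mullane's covering curves lie in the fibres of our map to $T$, and the role of $\Delta_{0:\{1,2,3\}}$ is his discovery. For $k=1$, the description of such divisors through the theta divisor is used in~\cite{Muller,GZ} to compute their classes. The negativity argument is that of Zariski's lemma on reducible fibres. Pushing a decomposition forward to a rigid divisor comes from~\cite{CT}, and the bound on the dimension of the image of each summand is~\cite[Proposition~2.1]{CC15}. For $k=1$, Lemma~\ref{lem:theta}(3) is a classical fact, familiar from Martens' proof of the Torelli theorem~\cite{Martens}.

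\section{Preliminaries}

We work over $\CC$ on the smooth stacks $\Mbar_{g,n}$, with real cycles modulo numerical equivalence. An effective cycle is \emph{rigid} if all effective cycles representing positive multiples of its class are supported on it. It is \emph{extremal} if its class spans an extremal ray of the effective cone. Standard facts on curves and Jacobians can be found in~\cite[Chapter~I]{ACGH}.

\subsection{Multiples of the theta divisor}
Let $C$ be a smooth curve of genus $g$ and $\Theta\subset\Pic^{g-1}(C)$ the divisor of effective classes. For $0\leq j\leq g-1$ put
\[
T_j:=\{k(q_1+\dots+q_j)\mid q_i\in C\}\subset\Pic^{kj}(C),\qquad T:=T_{g-1}.
\]
Each $T_j$ is closed and irreducible of dimension $j$.

\begin{lem}\label{lem:theta}
The following hold.
\begin{enumerate}
\item $T$ is an ample divisor and $kK_C-T=T$.
\item A general point of $T$ is the class of $kF$ for a unique effective divisor $F$.
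\item If $M\in\Pic^{kj}(C)$ satisfies $M+T_{g-1-j}\subset T$, then $M\in T_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage of $T$ under multiplication by $k$ is the union of the translates $\Theta+\eta$ with $k\eta=0$. Since $\Theta$ is ample and $K_C-\Theta=\Theta$, we get (1). These translates are distinct because $\Theta$ is a principal polarisation. So a general point of $\Theta$ lies on no other translate, and it has $h^0=1$. This gives (2).

For (3), write $M=kL$. The classes $L+F$, with $F$ effective of degree $g-1-j$, form an irreducible subset of $\bigcup(\Theta+\eta)$. After changing $L$ by a $k$-torsion point they all lie in $\Theta$. Hence $K_C-L-F$ is effective for every such $F$, which forces $h^0(K_C-L)\geq g-j$. By Riemann--Roch, $h^0(L)\geq1$.
\end{proof}

\subsection{Abel--Jacobi maps}\label{sec:AJ}
Let $X_n$ be the fibre of $\Mbar_{g,n}\to\Mbar_g$ over $C$. This is the Fulton--MacPherson space~\cite{FM}, a smooth projective variety with a birational morphism $\sigma:X_n\to C^n$ that is an isomorphism over tuples of distinct points. For $p\in X_n$ write $\sigma(p)=(p_1,\dots,p_n)$. For $g+1\leq n\leq 2g$ define
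\[
a_n:X_n\longrightarrow\Pic^{k(2g-n)}(C),\qquad a_n(p)=kK_C-\sum_{i=1}^nm_ip_i.
\]
We abbreviate $X=X_{g+1}$ and $a=a_{g+1}$.

At a tuple of distinct points the codifferential of $a_n$ sends $\omega\in H^0(K_C)$ to $(-m_i\omega(p_i))_i$. As no $m_i$ is zero, $a_n$ is a submersion there unless all the $p_i$ lie in one effective canonical divisor. For $n=2g$ this is impossible, so $\cP^k(\mu)\to\cM_g$ is smooth of relative dimension $g$. For $n=g+1$ it happens on a locus of dimension at most $\dim|K_C|=g-1$. Hence $a$ is surjective, and is a submersion at the general point of every prime divisor not contained in the boundary of $X$.

\subsection{Restriction to a general fibre}
From now on $C$ is general with respect to the subvarieties under discussion. A subvariety $\cV\subset\Mbar_{g,n}$ of dimension $4g-3$ then has a fibre $\cV\cap X_n$ that is empty or reduced of pure dimension $g$, and this fibre represents the pullback of $[\cV]$. The fibres of two distinct such subvarieties have no common component. Pullback to $X_n$ preserves numerical equivalence, by the projection formula.

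Let $Z_j\subset X_{2g-j}$ and $D\subset X$ be the fibres of $\cZ_j$ and $\cD$. Thus $Z_j$ is the closure of the set of tuples that extend to a point of $\cP^k(\mu)$. In particular
\begin{equation}\label{eq:image}
\dim Z_j\leq g,\qquad a_{2g-j}(Z_j)\subset T_j.
\end{equation}

\section{Rigidity and extremality of divisors}

Let $\Sigma\subset C^{g+1}$ be the diagonal $p_1=p_2=p_3$, which has dimension $g-1$. The following lemma is all that we need to know about limits of points of the stratum.

\begin{lem}\label{lem:node}
The image $\sigma(D)$ contains $\Sigma$.
\end{lem}

\begin{proof}
Let $y=(y_1,\dots,y_{g+1})$ be a general point of $\Sigma$. The $g-1$ general points $y_3,\dots,y_{g+1}$ impose independent conditions on $H^0(K_C)$. The form $\omega_0$ vanishing at them is general, so it has simple zeros $y_3,\dots,y_{2g}$. Note that $\sum_{i=1}^{2g}m_iy_i\sim kK_C$.

At each zero of $\omega_0$ choose a centred coordinate $z$ with $\omega_0=d(z^2)$. For $i\leq g+1$ let $p_i$ vary near $y_i$, with coordinate $z_i$, and for $i>g+1$ keep $p_i=y_i$. By Abel's theorem, $\sum m_ip_i\sim kK_C$ holds wherever the functions
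\[
f_\omega:=\sum_{i=1}^{g+1}m_i\int_{y_i}^{p_i}\omega,\qquad\omega\in H^0(K_C),
\]
all vanish. We have $f_{\omega_0}=\sum m_iz_i^2$. Complete $\omega_0$ to a basis by $g-1$ forms, each non-zero at exactly one of $y_3,\dots,y_{g+1}$. Up to scalars, their functions $f_\omega$ have linear parts
\[
d_1z_1+d_2z_2+d_3z_3,\quad z_4,\quad\dots,\quad z_{g+1}.
\]
They therefore cut out a smooth surface germ with tangent plane $\Pi=\{\sum d_iz_i=0\}\subset\CC^3$.

On this surface $f_{\omega_0}$ has leading term $Q|_\Pi$, where $Q=d_1z_1^2+d_2z_2^2+d_3z_3^2$. The form $Q$ is non-degenerate, $\Pi$ is the orthogonal complement of $(1,1,1)$, and $Q(1,1,1)=k\neq0$. So $Q|_\Pi$ is non-degenerate. The common zero locus of the $f_\omega$ is thus a curve with a node at $y$, whose tangents are the two isotropic lines in $\Pi$.

The line $\Pi\cap\{z_1=z_2\}$ is spanned by $(d_3,d_3,d_3-k)$, and
\[
Q(d_3,d_3,d_3-k)=kd_3(k-d_3).
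\]
So this line is isotropic only if $d_3=k$, and similarly for the other two pairs of indices. By~\eqref{eq:d}, one of the two tangents lies in none of the planes $z_1=z_2$, $z_1=z_3$, $z_2=z_3$. On the corresponding branch, near $y$ but away from it, the points $p_1,\dots,p_{2g}$ are distinct and so define a point of $\cP^k(\mu)$. Hence $y\in\sigma(D)$.
\end{proof}

Put $H:=a^*T$. This is an effective nef divisor on $X$.

\begin{prop}\label{prop:negative}
If $\cD$ is irreducible, then it is a divisor and $D^2\cdot H^{g-1}<0$.
\end{prop}

\begin{proof}
No component of $\sigma(D)$ lies in $\Sigma$, so Lemma~\ref{lem:node} and~\eqref{eq:image} give $\dim D=g$. Thus $\cD$ and $D$ are divisors.

Let $E\subset X$ be the fibre of $\Delta_{0:\{1,2,3\}}$, the divisor where the first three points lie on a rational tail. It maps onto $\Sigma$ and contains the whole fibre of $\sigma$ over a general point of $\Sigma$. By Lemma~\ref{lem:node}, $D\cap E$ also maps onto $\Sigma$. Since $d_1+d_2+d_3=k$, we obtain
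\[
a(D\cap E)=a(E)=kK_C-T=T.
\]
So $H$ contains $E$. It contains $D$ by~\eqref{eq:image}, with multiplicity one by \S\ref{sec:AJ}. Write $H=D+E+R$, where $R$ is effective and has no component in common with $D$. As $\dim a(D)<g$,
\[
0=D\cdot H^g=D^2\cdot H^{g-1}+D\cdot E\cdot H^{g-1}+D\cdot R\cdot H^{g-1}.
\]
The last term is non-negative because $H$ is nef. The middle term is positive because $T$ is ample and $a(D\cap E)$ has dimension $g-1$.
\end{proof}

The first theorem now follows by the usual argument, as in~\cite[Lemma~4.1]{CC14}.

\divisorthm*

\begin{proof}
For a divisor class $\alpha$ put $\beta(\alpha)=\alpha|_X\cdot D\cdot H^{g-1}$, so that $\beta(\cD)<0$. For any other prime divisor $\cD'$ we have $\beta(\cD')\geq0$ when $C$ is general. Prime divisors have countably many classes. So for very general $C$ we have $\beta\geq0$ on the closed convex cone $\cK$ spanned by all $\cD'\neq\cD$.

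The pseudo-effective cone contains no line, so $\RR_{\geq0}[\cD]+\cK$ is closed and equals that cone. Suppose that $[\cD]=t[\cD]+\kappa$ with $\kappa\in\cK$. Applying $\beta$ gives $t\geq1$, and then $(t-1)[\cD]+\kappa=0$ forces $t=1$ and $\kappa=0$. Both claims follow.
\end{proof}

\section{Rigidity and extremality of higher codimension cycles}

Fix $j$, put $n=2g-j$, and let $\pi:X_n\to X$ forget all but the first $g+1$ points. Then
\begin{equation}\label{eq:sum}
a(\pi(p))=a_n(p)+k(p_{g+2}+\dots+p_n).
\end{equation}
This identity lets us recognise the components of $Z_j$ from their images under $\pi$ and $a_n$.

\begin{lem}\label{lem:recognise}
Let $V\subset X_n$ be an irreducible subvariety such that
\begin{enumerate}
\item[(i)] $\pi(V)$ is a component of $D$ and $a(\pi(V))=T$, and
\item[(ii)] $\dim a_n(V)\leq j$.
\end{enumerate}
Then $V\subset Z_j$.
\end{lem}

\begin{proof}
By (i) and~\eqref{eq:sum} we have $T\subset a_n(V)+T_{g-1-j}$. The right side is irreducible, and has dimension at most $g-1$ by (ii). So the two sides are equal, and Lemma~\ref{lem:theta}(3) gives $a_n(V)\subset T_j$.

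Let $p\in V$ be general and write $a_n(p)=k(p_{n+1}+\dots+p_{2g})$. By (i), $\pi(p)$ extends to a point $[C,p_1,\dots,p_{g+1},q_{g+2},\dots,q_{2g}]$ of $\cP^k(\mu)$, and the class
\[
k(p_{g+2}+\dots+p_{2g})=a(\pi(p))=k(q_{g+2}+\dots+q_{2g})
\]
is a general point of $T$. By Lemma~\ref{lem:theta}(2), the points $p_{g+2},\dots,p_{2g}$ are the $q_i$ in some order. Hence $p_1,\dots,p_{2g}$ are distinct and define a point of $\cP^k(\mu)$, so $p\in Z_j$.
\end{proof}

Each of the conditions (i) and (ii) is detected by a single intersection number.

\mainthm*

\begin{proof}
The image $\cD$ of $\cZ_j$ is irreducible, so it has dimension $4g-3$ by Proposition~\ref{prop:negative}. The stratum also has dimension $4g-3$, and therefore so does $\cZ_j$. Thus $\cZ_j$ has codimension $g-j$, the cycle $\varphi_{j*}\overline{\cP}^k(\mu)$ is a positive multiple of $\cZ_j$, and $\pi_*Z_j$ is a positive multiple of $D$.

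Suppose that $[\cZ_j]=\sum c_i[\cV_i]$ with $c_i>0$ and $\cV_i$ irreducible. We claim that some $\cV_i$ equals $\cZ_j$. Restrict the relation to $X_n$ for a general $C$. Proposition~\ref{prop:negative} gives $\pi_*Z_j\cdot D\cdot H^{g-1}<0$, so some component $V$ of some $\cV_i\cap X_n$ satisfies
\[
\pi_*V\cdot D\cdot H^{g-1}<0.
\]
As $H$ is nef, $\pi(V)$ is a component of $D$. As the number is non-zero, $a(\pi(V))\subset T$ has dimension $g-1$. Thus $V$ satisfies (i).

Let $A$ be an ample class on $X_n$ and $N$ the pullback of an ample class under $a_n$. For any $g$-dimensional subvariety $Y\subset X_n$ we have
\[
Y\cdot N^{j+1}\cdot A^{g-j-1}\geq0,
\]
with equality exactly when $\dim a_n(Y)\leq j$. This number vanishes for $Z_j$ by~\eqref{eq:image}, hence for every term of the restricted relation. Thus $V$ satisfies (ii). By Lemma~\ref{lem:recognise}, $V$ is a common component of the fibres of $\cV_i$ and $\cZ_j$. So $\cV_i=\cZ_j$, as claimed.

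Finally, write an effective cycle in the class of $\cZ_j$ as $t\cZ_j+\cV$, where $\cV$ is effective and does not involve $\cZ_j$. If $t<1$, then $\cV/(1-t)$ contradicts the claim. So $(t-1)\cZ_j+\cV$ is effective and numerically trivial, which gives $t=1$ and $\cV=0$.
\end{proof}

\begin{rem}
The conclusion persists when marked points are added. Let $\cZ\subset\Mbar_{g,n}$ be an irreducible subvariety that meets the interior and is the only effective cycle in its class. Let $\rho:\Mbar_{g,n+1}\to\Mbar_{g,n}$ forget a point, and suppose that $[\rho^{-1}\cZ]=\sum c_i[\cV_i]$ with $c_i>0$. Pushing forward shows that $\rho$ contracts every $\cV_i$. Intersecting with an ample class and then pushing forward shows that $\rho(\cV_i)=\cZ$. Since $\rho^{-1}\cZ$ is irreducible, it equals every $\cV_i$.
\end{rem}

\section{The excluded signature}\label{sec:excluded}

This section plays no part in the proofs above. It shows that the last condition in~\eqref{eq:d} cannot be omitted. We use Rulla's theorem~\cite{Rulla} that the effective cone of $\Mbar_{2,1}$ is the simplicial cone spanned by $\delta_0$, $\delta_1$ and the Weierstrass divisor $W$.

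\begin{prop}
For $g=k=2$ and $\mu=(-2,2,2,2)$, the stratum $\cP^2(\mu)$ is irreducible and the divisor $\cD\subset\Mbar_{2,3}$ is not rigid.
\end{prop}

\begin{proof}
The stratum is given by $p_2+p_3+p_4\in|K_C+p_1+\eta|$ with $2\eta=0$. Here $\eta\neq0$, since $p_1$ is a base point of $|K_C+p_1|$. The triples $(C,\eta,p_1)$ form an irreducible fourfold. The stratum has pure dimension five and fibres of dimension at most one over this fourfold, so every component dominates it. For a general triple the pencil is base point free of degree three. It is not Galois, as $C$ has no automorphism of order three. Its ordered fibres therefore form an irreducible curve, and the stratum is irreducible.

Over the locus of curves of compact type, $s=p_2+p_3-p_1$ extends to a section of the relative $\Pic^1$, which carries its theta divisor $\Theta$ (see~\cite{GZ}). Let $\Theta'$ be the sum of the fifteen translates of $\Theta$ by non-zero $2$-torsion points. Translation by a torsion section acts trivially on rational divisor classes, so $s^*\Theta'\sim_\QQ15\,s^*\Theta$.

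In the interior, $s^*\Theta'$ has support $\cD$, and $s^*\Theta$ has support $\cG=\overline{\{p_2+p_3\sim K_C\}}$. At a general point of $\Delta_{0:S}$ the class $s$ is $q$ or $2q-p_1$ for general points $q$ and $p_1$. At a general point of $\Delta_{1:\{i\}}$ it is non-torsion on both elliptic components. So $s^*\Theta'$ contains none of these boundary divisors. It follows that
\[
[\cD]=c[\cG]+B+b_0\delta_0+b_1\delta_{1:\emptyset}
\]
in $\Pic_\QQ(\Mbar_{2,3})$, where $c>0$ and $B$ is a non-negative combination of the $\delta_{0:S}$ and $\delta_{1:\{i\}}$.

Let $\xi:\Mbar_{2,1}\to\Mbar_{2,3}$ attach a fixed general rational tail carrying the three marked points. Then $\xi^*\cD$ is effective, $\xi^*\cG=W$, and $\xi^*B=-b\psi$ with $b\geq0$. Since $\psi$ is effective on $\Mbar_{2,1}$, so is
\[
\xi^*\cD+b\psi=cW+b_0\delta_0+b_1\delta_1.
\]
Rulla's theorem gives $b_0,b_1\geq0$. Hence a multiple of $\cD$ is linearly equivalent to an effective divisor supported on $\cG$ and the boundary.
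\end{proof}

\end{document}
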